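\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restatemain}{Theorem \ref{main}}
\newtheorem*{restateefface}{Theorem \ref{efface}}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\kb}{\bar{k}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

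\title{Presenting Algebraic Group Stacks by Crossed Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every group stack is the quotient stack of a crossed module of sheaves. We decide, over an arbitrary field, when a group stack of finite type is the quotient stack of a crossed module of algebraic groups. There is a single obstruction, a quadratic map between $\ell$-adic Tate modules. It vanishes if the coarse group is affine, if the stabilizer contains no torus, or if the stack is braided. It does not vanish for the group stack generated by translations and degree-zero line bundles on a nonzero abelian variety. The proof determines which classes in $H^3(BG,A)$ are killed by a surjection of algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, an algebraic closure $\kb$, and a prime $\ell$ invertible in $k$. An \emph{algebraic group} is a group scheme of finite type over $k$; it need not be smooth, connected, or affine. Let $\GG$ be a group stack on the fppf site of $k$. Write $G$ for its sheaf of isomorphism classes and $A$ for the automorphism sheaf of its unit. We say that $\GG$ has \emph{finite type} if $G$ and $A$ are algebraic groups.

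The standard source of such stacks is a crossed module $H \to E$ of algebraic groups. Its quotient stack $[E/H]$ is a group stack, with $A$ and $G$ the kernel and cokernel of $H \to E$. Call $\GG$ \emph{presentable} if it is equivalent, as a group stack, to one of this form.

\begin{question}\label{thequestion}
Is every group stack of finite type presentable? If not, which ones are?
\end{question}

The question has a cohomological form. The group $G$ acts on the commutative group $A$, and $\GG$ is classified by an element
\[ \kappa(\GG) \in H^3(G,A) := H^3(BG_{\mathrm{fppf}},A). \]
A homomorphism $E \to G$ lifts to a monoidal functor $E \to \GG$ exactly when it kills $\kappa(\GG)$.

\begin{definition}
A \emph{cover} of $G$ is a faithfully flat homomorphism $E \to G$ of algebraic groups. A cohomology class of $G$ is \emph{effaceable} if its pullback to some cover is zero.
\end{definition}

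Lemma \ref{presentableiff} shows that $\GG$ is presentable if and only if $\kappa(\GG)$ is effaceable. Among abstract groups, free groups efface everything in degree three. Algebraic groups have no free objects, and there is a real obstruction.

The obstruction is supported on the largest anti-affine subgroup $G_\ant \subseteq G$, the kernel of $G \to \operatorname{Spec}\OO(G)$. This subgroup is smooth, connected and commutative. A point $x \in G_\ant(\kb)$ killed by $n$ defines a homomorphism $\Z/n \to G_{\kb}$. Pulling back a class $c \in H^3(G,A)$ gives an element of $H^3(\Z/n, A(\kb)) = A(\kb)[n]$. As $n$ runs through the powers of $\ell$, these elements assemble into a map of Tate modules
\[ q_c : T_\ell\, G_\ant \longrightarrow T_\ell A, \]
which we call the \emph{level} of $c$. The level of $\GG$ is that of $\kappa(\GG)$. In concrete terms, lift $x$ to an object $\xi$ and choose an isomorphism $\xi^{n} \simeq 1$. The level compares the two resulting isomorphisms $\xi^{n+1} \simeq \xi$. The next theorem is proved in Section \ref{effacing}.

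\begin{theorem}\label{efface}
Let an algebraic group $G$ act on a commutative algebraic group $A$. A class in $H^3(G,A)$ is effaceable if and only if its level is zero.
\end{theorem}

This gives a complete answer to Question \ref{thequestion}.

\begin{theorem}\label{main}
A group stack of finite type over a field is presentable if and only if its level is zero.
\end{theorem}

In particular, presentability can be tested over $\kb$, and the vanishing of the level does not depend on $\ell$. Section \ref{presentations} deduces the following two corollaries. In the first, $X$ is the largest abelian variety quotient of $(G_{\kb})^0_\red$.

\begin{corollary}\label{positive}
A group stack $\GG$ of finite type is presentable in each of the following cases.
\begin{enumerate}
\item The group $G$ is affine.
\item The group $A_{\kb}$ contains no copy of $\Gm$; for instance, $A$ is finite.
\item Every homomorphism $X \to X^\vee$ is symmetric.
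\item The group stack $\GG$ admits a braiding.
\end{enumerate}
\end{corollary}

For an abelian variety $Y$, let $\GG_Y$ be the stack of pairs $(y,L)$, where $y$ is a point of $Y$ and $L$ is an algebraically trivial line bundle on $Y$. Multiply them by
\[ (y,L)(y',L') = (y+y',\, L \otimes t_y^*L'). \]
This is the group stack of autoequivalences $F \mapsto L \otimes t_y^*F$ of the category of coherent sheaves on $Y$.

\begin{corollary}\label{negative}
If $Y \neq 0$, the smooth connected group stack $\GG_Y$ is not presentable.
\end{corollary}

Presentations by crossed modules of \emph{sheaves} always exist \cite{AN}, but the sheaves involved are not representable. Algebraic presentations are known in particular situations. Examples are the automorphisms of weighted projective lines \cite{BN} and of toric stacks \cite{Jiang}, and Kamgarpour's stacky abelianization \cite{Kam}. The closest general theorem we know is that of Trentinaglia and Zhu, who strictify connected \'etale stacky Lie groups \cite{TZ}. For Lie algebras, the link between effaceability and finite-dimensional realization of degree-three classes is due to Hochschild \cite{Hoch}. We know of no earlier general answer to Question \ref{thequestion}, even for affine $G$.

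Several of our tools are borrowed. Regarding surjections of algebraic objects as covers goes back to Quillen \cite[II.5]{Quillen}. The group stacks attached to biextensions in Section \ref{level} occur in the work of Breen \cite{BreenMulti} and, as Heisenberg groupoids, of Polishchuk \cite{Pol}. Lemma \ref{smoothkernel} adapts the Krasner--Kaloujnine wreath product, and Lemma \ref{smoothhull} uses B\'egueri's embedding \cite{Beg}.

Throughout, a \emph{$G$-module} is a commutative algebraic group on which $G$ acts by automorphisms. We write $G^\flat$ for the smooth connected $\kb$-group $(G_{\kb})^0_\red$. In characteristic $p$, we write $F^a : G \to G^{(a)}$ for the $a$-th relative Frobenius; over $\kb$ the twist $G^{(a)}$ also makes sense for negative $a$. We use the structure theory in \cite{BrionStr} freely. The facts we need about $H^*(G,A)$ are listed in Appendix \ref{appendix}.

\section{Covers of Algebraic Groups}\label{covers}

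This section reduces effaceability to the case of a smooth connected group over an algebraically closed field. We first record how to change the coefficients.

\begin{lemma}\label{submodule}
Let $0 \to A \to A' \to A'' \to 0$ be an exact sequence of $G$-modules. If $c \in H^3(G,A)$ maps to zero in $H^3(G,A')$, then $c$ dies on a cover with kernel $A''$. Consequently, a class whose image in $H^3(G,A')$ is effaceable is itself effaceable.
\end{lemma}

\begin{proof}
The class $c$ is the boundary of some $b \in H^2(G,A'')$. By (A1), $b$ is the class of an extension $E$ of $G$ by $A''$, and $E$ is an algebraic group. The pullback of this extension to $E$ is split by the diagonal. So $b$ dies on $E$, and $c$ does too. For the last assertion, first pass to a cover that kills the image of $c$.
\end{proof}

\begin{lemma}\label{smoothhull}
A finite $G$-module embeds in a smooth connected affine $G$-module. Any $G$-module embeds in a smooth one.
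\end{lemma}

\begin{proof}
Let $N$ be finite, with Cartier dual $N^D$. The group $N' = \Res_{N^D/k}\Gm$ of invertible functions on $N^D$ is smooth, connected and affine. It carries a $G$-action and contains $N$ as the submodule of characters.

In characteristic zero every module is smooth. In characteristic $p$, let $N$ be the kernel of $F^m$ on $A$, with $m$ so large that $A/N$ is smooth. This is a finite submodule. The pushout $(A \times N')/N$ contains $A$. It is an extension of $A/N$ by $N'$, hence smooth.
\end{proof}

Next we compare covers of $G^\flat$ with covers of $G$. Note that a cover $G' \to G$ induces a cover $G'^\flat \to G^\flat$.

\begin{proposition}\label{refine}
For any cover $E \to G^\flat$ over $\kb$, there is a cover $G' \to G$ over $k$ such that $G'^\flat \to G^\flat$ lifts to a homomorphism $G'^\flat \to E$.
\end{proposition}

We treat two special cases first.

\begin{lemma}\label{smoothkernel}
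Proposition \ref{refine} holds if $E \to G^\flat$ has smooth kernel.
\end{lemma}

\begin{proof}
Write $H = G^\flat$ and $Y = G_{\kb}/H$, a finite scheme with base point $y_0$. The $H$-torsor $G_{\kb} \to Y$ is smooth, so it has a section taking $y_0$ to $1$. Descend $H$, $E$, $Y$ and this section to a finite extension $k' \subseteq \kb$ of $k$, keeping the same names.

The section identifies $G_{k'}$ with $Y \times_{k'} H$. Left translation then takes the form
\[ g \cdot (y,h) = (gy,\ \gamma(g,y)h) \]
for a $k'$-morphism $\gamma : G \times_k Y \to H$ satisfying $\gamma(gg',y) = \gamma(g,g'y)\gamma(g',y)$.

For a $k$-scheme $Z$, let $G'(Z)$ be the set of pairs $(g,\delta)$, where $g \in G(Z)$ and $\delta : Y \times_k Z \to E$ is a lift of $\gamma(g,-)$. This is a group under
\[ (g,\delta)(g',\delta') = \bigl(gg',\ y \mapsto \delta(g'y)\,\delta'(y)\bigr). \]
As a functor over $G$, it is a base change of $\Res_{Y/k}E_Y \to \Res_{Y/k}H_Y$. That morphism is smooth and surjective, because $E \to H$ is and $Y$ is finite \cite[A.5]{CGP}. Hence $G'$ is an algebraic group and $G' \to G$ is a cover.

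Now work over $\kb$. For $g$ in $H$ we have $gy_0 = y_0$ and $\gamma(g,y_0) = g$. So $(g,\delta) \mapsto \delta(y_0)$ is a homomorphism to $E$ from the preimage of $H$ in $G'_{\kb}$, and it lifts the projection to $H$. That preimage contains $G'^\flat$.
\end{proof}

\begin{lemma}\label{frobenius}
In characteristic $p$, Proposition \ref{refine} holds for $F^a : (G^\flat)^{(-a)} \to G^\flat$.
\end{lemma}

\begin{proof}
Choose $m$ such that $Q = G/\ker F^m$ is smooth, and set $n = m+a$. We claim that there are a smooth $k$-group $R$ and a cover $R^{(n)} \to Q$.

For the claim we may descend $Q$ and assume $k$ is finitely generated. Then $k$ is finite over $k_1 = k^{p^n}$, and $R_1 = \Res_{k/k_1}Q$ is a smooth $k_1$-group. The counit $R_1 \otimes_{k_1} k \to Q$ is a cover, since $Q$ is smooth and $k \otimes_{k_1} k \to k$ has nilpotent kernel. Let $R$ be the base change of $R_1$ along the isomorphism $k_1 \simeq k$ that takes $p^n$-th roots. Then $R^{(n)} = R_1 \otimes_{k_1} k$, as claimed.

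Let $G'$ be the fiber product of $G \to Q$ with the cover $R \to R^{(n)} \to Q$. Write $H = G^\flat$. The map $H \to Q^\flat$ identifies $Q^\flat$ with $H^{(m)}$. By naturality of Frobenius, $R^\flat \to Q^\flat$ factors as
\[ R^\flat \longrightarrow H^{(-a)} \xrightarrow{\ F^a\ } H \xrightarrow{\ F^m\ } H^{(m)}. \]
We now have two homomorphisms $G'^\flat \to H$: the projection, and the composite through $R^\flat$ and $H^{(-a)}$. They agree after composing with $F^m$, which is injective on $\kb$-points. Since $G'^\flat$ is reduced, they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{refine}]
In characteristic zero, Lemma \ref{smoothkernel} applies. Otherwise, let $K$ be the kernel of $E \to G^\flat$ and let $K_m$ be the kernel of $F^m$ on $K$. Then $K_m$ is normal in $E$, and $K/K_m$ is smooth for large $m$. Lemma \ref{smoothkernel} gives a cover $G_1 \to G$ with a lift $G_1^\flat \to E/K_m$.

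Put $E_1 = (G_1^\flat \times_{E/K_m} E)_\red$. The map $E_1 \to G_1^\flat$ is an isogeny of smooth groups with infinitesimal kernel. Hence $F^a : (G_1^\flat)^{(-a)} \to G_1^\flat$ lifts to $E_1$ for large $a$. Apply Lemma \ref{frobenius} to $G_1$.
\end{proof}

\begin{proposition}\label{reduction}
Let $A$ be a smooth $G$-module and let $c \in H^3(G,A)$. If the restriction of $c$ to $G^\flat$ is effaceable over $\kb$, then $c$ is effaceable over $k$.
\end{proposition}

\begin{proof}
By Proposition \ref{refine}, we may replace $G$ by a cover and assume that $c$ restricts to zero on $G^\flat$. By (A3), there is a finite extension $k'/k$ over which $G^\flat$ has a model $H \subseteq G_{k'}$ with $c|_H = 0$.

The morphism $\pi : BH \to BG$ is representable, finite and faithfully flat, with fiber $Y = G_{k'}/H$. So $\pi_*\pi^*A = \Res_{Y/k}A_Y$ is a $G$-module containing $A$. Since $A$ is smooth, its fppf cohomology agrees with its \'etale cohomology \cite[11.7]{Brauer}. Since $\pi$ is finite, it follows that $R^i\pi_*\pi^*A = 0$ for $i>0$. Therefore
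\[ H^3(G,\pi_*\pi^*A) = H^3(H,A), \]
and the image of $c$ in this group is $c|_H = 0$. Lemma \ref{submodule} finishes the proof.
\end{proof}

\section{The Level}\label{level}

We now construct the level and compute it for the classes that come from biextensions. The level is defined after base change to $\kb$, so in this section $k$ is algebraically closed.

The group $G_\ant$ acts trivially on $A(k)$. Indeed, an anti-affine subgroup of a connected algebraic group is central. Applied to $A^0 \rtimes G_\ant$, this shows that the action on $A^0$ is trivial. Given $a \in A(k)$, choose $m \geq 1$ with $ma \in A^0$. The morphism $s \mapsto sa - a$ sends $G_\ant$ into the affine group $A[m]$, so it is constant.

For a trivial $\Z/n$-module $M$, evaluation on the generator $\sum_{i=0}^{n-1}[1|i|1]$ of $H_3(\Z/n,\Z)$ identifies $H^3(\Z/n,M)$ with $M[n]$. Given $c \in H^3(G,A)$ and $x \in G_\ant(k)[n]$, let
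\[ q_{c,n}(x) \in A(k)[n] \]
be the pullback of $c$ along the homomorphism $\Z/n \to G$ sending $1$ to $x$.

The inclusion $\Z/n \to \Z/\ell n$ sends the generator of $H_3$ to $\ell$ times the generator. Multiplication by $m$ on $\Z/n$ acts on $H_3$ by $m^2$. Thus
\begin{equation}\label{compat}
q_{c,n}(\ell y) = \ell\, q_{c,\ell n}(y), \qquad q_{c,n}(mx) = m^2\, q_{c,n}(x)
\end{equation}
whenever $\ell n y = 0$ and $nx = 0$.

\begin{definition}
Write elements of $T_\ell\, G_\ant$ as sequences $u = (u_n)$ indexed by the powers of $\ell$. The \emph{level} of $c$ is the map $q_c : T_\ell\, G_\ant \to T_\ell A$ given by $q_c(u) = (q_{c,n}(u_n))$.
\end{definition}

By \eqref{compat}, the level is well defined and $q_c(mu) = m^2q_c(u)$. It is additive in $c$ and natural in $G$ and $A$. Since $G$ and $G^\flat$ have the same anti-affine part, restriction to $G^\flat$ does not change it.

\begin{lemma}\label{levelcover}
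Let $f : E \to G$ be a cover. Then $q_c = 0$ if and only if $q_{f^*c} = 0$. In particular, an effaceable class has level zero.
\end{lemma}

\begin{proof}
The group $G/f(E_\ant)$ is a quotient of the affine group $E/E_\ant$, so it is affine. Hence $E_\ant \to G_\ant$ is surjective. The points of its kernel contain an $\ell$-divisible subgroup of finite index. It follows that $T_\ell E_\ant \to T_\ell\, G_\ant$ has finite cokernel. The lemma now follows from $q_c(mu) = m^2q_c(u)$, because $T_\ell A$ is torsion-free.
\end{proof}

Let $X$ be an abelian variety and $\lambda : X \to X^\vee$ a homomorphism. Let $P_\lambda$ be the pullback of the Poincar\'e bundle along $\mathrm{id} \times \lambda$. It is a biextension of $X \times X$ by $\Gm$ \cite[VII.2.9]{SGA7}.

\begin{definition}
The group stack $\HH_\lambda$ has underlying stack $X \times B\Gm$ and multiplication
\[ (x,N)(y,N') = \bigl(x+y,\ N \otimes N' \otimes P_\lambda(x,y)\bigr). \]
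Its associator is the composite of the biextension isomorphisms
\[ P_\lambda(x,y) \otimes P_\lambda(x+y,z) \simeq P_\lambda(x,y) \otimes P_\lambda(x,z) \otimes P_\lambda(y,z) \simeq P_\lambda(x,y+z) \otimes P_\lambda(y,z). \]
The pentagon identity follows from the biextension axioms. Write $h_\lambda \in H^3(X,\Gm)$ for the class of $\HH_\lambda$.
\end{definition}

\begin{lemma}\label{weil}
The level of $h_\lambda$ is $u \mapsto \pm e_\ell(u,\lambda u)$. Here $e_\ell : T_\ell X \times T_\ell X^\vee \to \Z_\ell(1)$ is the Weil pairing, and the sign depends only on conventions.
\end{lemma}

\begin{proof}
Let $nx = 0$, put $\xi = (x,k)$, and choose $\rho : \xi^n \simeq 1$. The value of the associator on the cycle $\sum_i[1|i|1]$ is, up to inversion, the ratio of the two isomorphisms
\[ \xi^{n+1} \simeq \xi^n\,\xi \xrightarrow{\ \rho\,\cdot\,\mathrm{id}\ } \xi, \qquad \xi^{n+1} \simeq \xi\,\xi^n \xrightarrow{\ \mathrm{id}\,\cdot\,\rho\ } \xi. \]
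The line underlying $\xi^n\xi$ is that of $\xi^n$ tensored with $P_\lambda(nx,x)$. For $\xi\,\xi^n$ the extra factor is $P_\lambda(x,nx)$. The associator identifies both factors with $P_\lambda(x,x)^{\otimes n}$. So the ratio compares the trivializations of $P_\lambda(x,x)^{\otimes n}$ that come from $P_\lambda(0,x)$ and from $P_\lambda(x,0)$. This is the description of the Weil pairing by biextensions \cite[VIII.2]{SGA7}.
\end{proof}

These examples account for all group structures on a trivial $\Gm$-gerbe, in the following sense.

\begin{lemma}\label{heisenberg}
Let $G = S \times L$, with $S$ anti-affine and $L$ smooth, connected and affine. Let $X$ be the abelian variety quotient of $S$. Let $\GG$ be a group stack with invariants $G$ and $\Gm$. Suppose that $\GG \to G$ has a section $s$ as a map of stacks, and let $M$ be the line bundle on $G \times G$ defined by
\[ s(g)s(h) = s(gh) \otimes M(g,h). \]
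Then $M$ is isomorphic to the pullback of $P_\lambda$ for some $\lambda : X \to X^\vee$. For any such $\lambda$, the group stack $\GG$ is equivalent to the pullback of $\HH_\lambda$.
\end{lemma}

\begin{proof}
Choose an isomorphism $s(1) \simeq 1$. It trivializes $M$ along $G \times 1$ and $1 \times G$.

The variety $L$ is rational, so $\Pic(Z \times L) = \Pic Z \oplus \Pic L$ for every smooth connected $Z$ \cite[6.6]{Sansuc}. The map $S \times S \to X \times X$ is a torsor under a product of copies of $\Ga$ and $\Gm$, so it induces a surjection on Picard groups. Finally,
\[ \Pic(X \times X) = \Pic X \oplus \Pic X \oplus \Hom(X,X^\vee). \]
Hence $M$ is the pullback of some $P_\lambda$, tensored with line bundles pulled back from the two factors of $G \times G$. Restriction to the axes shows that those two line bundles are trivial.

Fix an isomorphism of $M$ with the pullback of $P_\lambda$. After multiplying it by units pulled back from the two factors, we may assume it respects the trivializations along the axes. Then $\GG$ and the pullback of $\HH_\lambda$ have the same multiplication and the same unit constraints. Their associators differ by a unit on $G^3$, which equals $1$ whenever one of the three arguments is the identity. By Rosenlicht's lemma \cite[6.5]{Sansuc}, this unit is a constant times a character of $G^3$. It is therefore $1$.
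\end{proof}

\begin{lemma}\label{symmetric}
If $h_\lambda$ has level zero, then it is killed by the cover $[2] : X \to X$.
\end{lemma}

\begin{proof}
By Lemma \ref{weil}, the form $e_\ell(u,\lambda v)$ is alternating. So $2\lambda = \varphi_N$ for a line bundle $N$ on $X$ \cite[\S 20, Theorem 2]{Mumford}. In other words,
\[ P_{2\lambda}(x,y) \simeq N_{x+y} \otimes N_x^{-1} \otimes N_y^{-1}. \]
The multiplication of $[2]^*\HH_\lambda$ is given by $P_\lambda(2x,2y) \simeq P_{2\lambda}(x,y)^{\otimes 2}$. For the section $s(x) = (x, N_x^{\otimes 2})$, the line bundle $M$ is therefore trivial. Lemma \ref{heisenberg} shows that $[2]^*\HH_\lambda \simeq \HH_0$.
\end{proof}

\section{Effacing Cohomology in Degree Three}\label{effacing}

The goal of this section is Theorem \ref{efface}. Over an algebraically closed field, call a cover $E \to G$ of smooth connected groups \emph{admissible} if its kernel is affine. Admissible covers compose. If a cover of a smooth connected group has affine kernel, its reduced identity component is an admissible cover.

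Write $X_E$ for the largest abelian variety quotient of a smooth connected group $E$. We also write $h_\lambda$ for the pullback to $E$ of a class $h_\lambda$ on $X_E$.

\begin{proposition}\label{normalform}
Let $k$ be algebraically closed and let $G$ be smooth and connected. Let $A$ be a $G$-module, and let $\nu_1,\dots,\nu_r : \Gm \to A$ be a basis for the cocharacters of its maximal torus. For every $c \in H^3(G,A)$, there are an admissible cover $E \to G$ and homomorphisms $\lambda_i : X_E \to X_E^\vee$ such that
\begin{equation}\label{form}
c|_E = \sum_{i=1}^r (\nu_i)_*\, h_{\lambda_i}.
\end{equation}
\end{proposition}

The formula makes sense because a connected group acts trivially on a torus. The proof takes up most of the section, so we first explain how it implies the theorem.

\begin{lemma}\label{killform}
A class of the form \eqref{form} whose level is zero dies on an admissible cover of $E$.
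\end{lemma}

\begin{proof}
The $\nu_i$ embed $\Z_\ell(1)^r$ in $T_\ell A$, so each $h_{\lambda_i}$ has level zero on $E$. By Lemma \ref{levelcover}, each has level zero on $X_E$. By Lemma \ref{symmetric}, they all die on the reduced identity component of $E \times_{X_E,[2]} X_E$.
\end{proof}

\begin{restateefface}
Let an algebraic group $G$ act on a commutative algebraic group $A$. A class in $H^3(G,A)$ is effaceable if and only if its level is zero.
\end{restateefface}

\begin{proof}
One implication is Lemma \ref{levelcover}. Suppose $c$ has level zero. Embed $A$ in a smooth module by Lemma \ref{smoothhull}. The image of $c$ still has level zero, so by Lemma \ref{submodule} we may assume $A$ is smooth. Proposition \ref{normalform} and Lemma \ref{killform} show that the restriction of $c$ to $G^\flat$ is effaceable. Proposition \ref{reduction} then applies.
\end{proof}

For the rest of the section, $k$ is algebraically closed and $G$ is smooth and connected. We need covers that kill the cohomology of the underlying variety of $G$.

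Call $G$ \emph{standard} if it is a product $S \times L$ with the following properties.
\begin{itemize}
\item The group $S$ is anti-affine. In characteristic zero, $H^j(S,\OO) = 0$ for all $j>0$.
\item The group $L$ is smooth, connected and affine. Its quotient by its unipotent radical is $T \times L'$, with $T$ a torus and $L'$ semisimple and simply connected.
\end{itemize}

\begin{lemma}\label{standard}
Every smooth connected group has an admissible cover by a standard group. If $G$ is standard, then:
\begin{enumerate}
\item There is an admissible cover $G \to G$ that induces zero on $H^j(G^i,\OO)$ for all $i,j \geq 1$.
\item Every class in the \'etale cohomology group $H^2_{\text{\'et}}(G,\Gm)$ of the variety $G$ dies on an admissible cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the largest smooth connected affine subgroup of $G$, and let $S = G_\ant$. By Rosenlicht's decomposition, $S \times L \to G$ is an admissible cover. The reductive quotient of $L$ receives an isogeny from a group $T \times L'$ as above. Pulling back this isogeny gives the required cover of $L$.

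Let $S_0$ be the quotient of $S$ by its largest smooth connected unipotent subgroup, and put $X = X_S$. The direct image of $\OO_{S_0}$ on $X$ is a sum of line bundles $N_\chi \in \Pic^0X$, indexed by the characters of the maximal torus of $S_0$. Since $\OO(S_0) = k$, the bundle $N_\chi$ is nontrivial for $\chi \neq 0$. It then has no cohomology \cite[\S 8]{Mumford}.

In characteristic $p$ we have $S = S_0$ \cite[2.2]{BrionAnt}. So $H^*(S,\OO) = H^*(X,\OO) = \bigwedge^*H^1(X,\OO)$, and $[p]$ acts by zero in positive degrees. The K\"unneth formula gives (1) for the cover $[p] \times \mathrm{id}_L$.

In characteristic zero, let $X^\natural$ be the universal vector extension of $X$. Its universal property gives a homomorphism $S_0 \times_X X^\natural \to S$ over $S_0$. The cokernel is an affine quotient of $S$, so it is trivial. The direct image of $\OO_{X^\natural}$ on $X$ is an increasing union of iterated extensions of $\OO_X$. So the summands with $\chi \neq 0$ again contribute nothing, and
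\[ H^*(S_0 \times_X X^\natural,\OO) = H^*(X^\natural,\OO) = k. \]
For the last equality, see \cite[2.4.1]{Laumon} or \cite{BrionCoh}. Replacing $S$ by $S_0 \times_X X^\natural$ gives a standard group. For a standard group, (1) holds with the identity cover.

We turn to (2). The group in question is torsion, since $G$ is regular. The absolute Frobenius acts on $H^2_{\text{\'et}}(G,\Gm)$ as multiplication by $p$. So a $p$-primary class dies on $F^a : G^{(-a)} \to G$ for some $a$.

A class of order $n$ invertible in $k$ comes from $H^2_{\text{\'et}}(G,\mu_n)$. The unipotent radical does not affect this group. The group $L'$ has no \'etale cohomology with $\Z/n$ coefficients in degrees one and two. So the class comes from the commutative group $S \times T$. The cohomology ring of $S \times T$ with $\Z/n$ coefficients is the exterior algebra on its degree-one part \cite[4.1]{BS}, and $[n]$ acts by zero there. The pullback of $[n]$ along $G \to S \times T$ is the required cover.
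\end{proof}

We prove Proposition \ref{normalform} in four cases and then combine them.

\begin{lemma}\label{casetorus}
Case 1: Proposition \ref{normalform} holds if $A$ is a torus.
\end{lemma}

\begin{proof}
By (A2), the class $c$ corresponds to $r$ group stacks with invariants $G$ and $\Gm$. Each is a $\Gm$-gerbe over the variety $G$. By Lemma \ref{standard}, there is an admissible standard cover on which all these gerbes have sections. Apply Lemma \ref{heisenberg}.
\end{proof}

\begin{lemma}\label{caseunipotent}
Case 2: If $A$ is smooth, connected and unipotent, every class in $H^3(G,A)$ dies on an admissible cover.
\end{lemma}

\begin{proof}
In characteristic zero, $A$ is a vector group. In characteristic $p$, the submodules $p^iA$ form a finite filtration whose quotients are vector groups. By the long exact sequence, we may assume $A \simeq \Ga^m$ as a group. The action of $G$ need not be linear.

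We may assume $G = S \times L$ is standard. Consider the filtration of $H^3(G,A)$ given by the spectral sequence (A3). Its graded pieces are subquotients of the groups $H^j_{\text{\'et}}(G^i,A) = H^j(G^i,\OO)^m$ with $i+j = 3$. The piece with $i=0$ is zero. Pull back twice along the cover of Lemma \ref{standard}(1). This moves $c$ into the piece with $i=3$. So we may assume $c$ comes from a regular cocycle $f : G^3 \to A$.

Let $G$ act on the space $I = \OO(G)^m$ of morphisms $G \to A$ by $(g\phi)(x) = \phi(xg)$. This action is linear and locally finite. Define
\[ \iota(a)(x) = x \cdot a, \qquad b(g,h)(x) = f(x,g,h). \]
These formulas involve only finitely many functions of $x$. So $\iota$ and $b$ are morphisms into a finite-dimensional subrepresentation $A' \subseteq I$. The map $\iota : A \to A'$ is an equivariant homomorphism. It is an embedding, because evaluation at $x=1$ is a retraction. The cocycle identity
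\[ x \cdot f(g_1,g_2,g_3) = f(xg_1,g_2,g_3) - f(x,g_1g_2,g_3) + f(x,g_1,g_2g_3) - f(x,g_1,g_2) \]
says that $\iota \circ f$ is the coboundary of $b$. By Lemma \ref{submodule}, $c$ dies on a cover with affine kernel $A'/A$.
\end{proof}

\begin{lemma}\label{casefinite}
Case 3: If $A$ is finite, every class in $H^3(G,A)$ dies on an admissible cover.
\end{lemma}

\begin{proof}
Embed $A$ in a smooth connected affine module $A'$ by Lemma \ref{smoothhull}, and let $c'$ be the image of $c$. The quotient of $A'$ by its maximal torus is unipotent. By Case 2, after an admissible cover $c'$ comes from that torus. By Case 1, after a further admissible cover it has the form \eqref{form}.

The level of $c'$ is zero, because it factors through $T_\ell A = 0$. So $c'$ dies on an admissible cover by Lemma \ref{killform}. Now apply Lemma \ref{submodule}, noting that $A'/A$ is affine.
\end{proof}

\begin{lemma}\label{caseabelian}
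Case 4: If $A$ is an abelian variety, every class in $H^3(G,A)$ dies on an admissible cover.
\end{lemma}

\begin{proof}
The action of $G$ is trivial. We show that $H^3(G,A)$ is torsion, using (A3).

Let $Z$ be a smooth connected variety with generic point $\eta : \operatorname{Spec}k(Z) \to Z$. A rational map from a smooth variety to $A$ is a morphism. So $A = \eta_*\eta^*A$ on the small \'etale site of $Z$. Galois cohomology is torsion in positive degrees, and hence so are the sheaves $R^j\eta_*\eta^*A$ for $j>0$. The Leray spectral sequence then shows that $H^j_{\text{\'et}}(Z,A)$ is torsion for $j>0$. This handles the rows $j>0$ of (A3).

The row $j=0$ may be computed with normalized cochains. A morphism $G^3 \to A$ is a translate of a homomorphism. If it vanishes whenever one argument is the identity, it is zero. So this row contributes nothing in degree three.

Thus $nc = 0$ for some $n \geq 1$. Since $[n] : A \to A$ is an isogeny, $c$ comes from $H^3(G,A[n])$, and Case 3 applies.
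\end{proof}

\begin{proof}[Proof of Proposition \ref{normalform}]
Let $A_1$ be the maximal torus of $A$, let $A_2$ be its largest smooth connected affine subgroup, and let $A_3 = A^0_\red$. These are submodules, because $G$ is smooth. The quotient $A/A_3$ is finite, $A_3/A_2$ is an abelian variety, and $A_2/A_1$ is smooth, connected and unipotent.

By Case 3 and the long exact sequence, $c$ comes from $A_3$ after an admissible cover. By Case 4, it comes from $A_2$ after another. By Case 2, it comes from $A_1$ after a third. Case 1 completes the proof.
\end{proof}

\section{Presentations and Butterflies}\label{presentations}

We return to an arbitrary field and translate Theorem \ref{efface} into the language of group stacks.

\begin{lemma}\label{presentableiff}
A group stack $\GG$ of finite type is presentable if and only if $\kappa(\GG)$ is effaceable.
\end{lemma}

\begin{proof}
If $\GG = [E/H]$, the quotient map $E \to \GG$ is a monoidal lift of the cover $E \to G$. So $\kappa(\GG)$ dies on $E$ by (A2).

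Conversely, suppose a cover $E \to G$ kills $\kappa(\GG)$. By (A2), it lifts to a monoidal functor $\phi : E \to \GG$. This functor is locally essentially surjective. Let $H$ be the sheaf of pairs $(e,\rho)$ with $\rho : \phi(e) \simeq 1$. It is an extension of $\ker(E \to G)$ by $A$, hence an algebraic group. Conjugation makes $H \to E$ a crossed module. Isomorphisms $\phi(e) \simeq \phi(e')$ correspond to sections of $H$ over $e^{-1}e'$. So $\phi$ induces an equivalence of group stacks $[E/H] \simeq \GG$; compare \cite[\S 5.3]{AN}.
\end{proof}

\begin{restatemain}
A group stack of finite type over a field is presentable if and only if its level is zero.
\end{restatemain}

\begin{proof}
Combine Lemma \ref{presentableiff} with Theorem \ref{efface}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
In each case we show that the level is zero. We may therefore assume that $k = \kb$ and $G = G^\flat$. In case (1), the group $G_\ant$ is trivial.

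For (2) and (3), apply Proposition \ref{normalform}. By Lemma \ref{levelcover}, it suffices to show that \eqref{form} has level zero. In case (2), the sum is empty. In case (3), the map $X_E \to X$ is an isogeny, since the cover has affine kernel. So every $\lambda_i$ is symmetric. Then $e_\ell(u,\lambda_iu) = 0$, and Lemma \ref{weil} applies.

For (4), recall that the class in $H^3(\Z/n,M)$ of a braided categorical group is killed by $2$. Indeed, up to sign it equals $nQ(1)$, where $Q : \Z/n \to M$ is the associated quadratic map, and $2nQ(1) = 0$ \cite[\S 3]{JS}. So twice the level is zero. Since $T_\ell A$ is torsion-free, the level is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{negative}]
Let $P$ be the Poincar\'e bundle on $Y \times Y^\vee$. A family of algebraically trivial line bundles on $Y$ is uniquely of the form $P(-,\eta) \otimes N$. Here $\eta$ is a point of $Y^\vee$ and $N$ is a line bundle on the base. The biextension structure gives
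\[ t_y^*P(-,\eta') \simeq P(-,\eta') \otimes P(y,\eta'). \]
So over $\kb$, the group stack $\GG_Y$ is $\HH_\lambda$ for the abelian variety $Y \times Y^\vee$ and the biextension $((y,\eta),(y',\eta')) \mapsto P(y,\eta')$. By Lemma \ref{weil}, its level is
\[ T_\ell Y \oplus T_\ell Y^\vee \longrightarrow \Z_\ell(1), \qquad (u,v) \mapsto \pm e_\ell(u,v). \]
This is nonzero, since the Weil pairing is perfect. Theorem \ref{main} applies.
\end{proof}

\begin{remark}
There are examples with $\dim G = 1$. Let $X = X^\vee$ be an elliptic curve over $\kb$ with an endomorphism $\lambda \notin \Z$. Then $\lambda$ is not a scalar on $T_\ell X$, so $e_\ell(u,\lambda u)$ is not identically zero. Hence $\HH_\lambda$ is not presentable.
\end{remark}

Morphisms impose no further condition.

\begin{corollary}
The 2-category of group stacks of finite type with level zero is equivalent to the bicategory of crossed modules of algebraic groups and butterflies of algebraic groups.
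\end{corollary}

\begin{proof}
Essential surjectivity is Theorem \ref{main}. By \cite[\S\S 4--5]{AN}, monoidal functors $[E/H] \to [E'/H']$ correspond to butterflies of sheaves of groups, compatibly with composition. The middle term of such a butterfly is an extension of $E$ by $H'$. It is therefore an algebraic group.
\end{proof}

\begin{remark}
Corollary \ref{positive}(4) applies to commutative group stacks, but the groups in the presentation need not be commutative. We make no claim about presentations by two-term complexes of commutative algebraic groups.
\end{remark}

\appendix

\section{Cohomology of the Classifying Topos}\label{appendix}

The topos $BG_{\mathrm{fppf}}$ consists of the fppf sheaves over $k$ with an action of $G$. A $G$-module is an abelian group in this topos, and short exact sequences of $G$-modules give long exact sequences in cohomology. We use three standard facts.

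\begin{enumerate}
\item[(A1)] The group $H^2(G,A)$ classifies extensions of sheaves of groups $1 \to A \to E \to G \to 1$ that induce the given action \cite[VIII]{Giraud}. An extension of one algebraic group by another is a separated group algebraic space of finite type over $k$. It is therefore an algebraic group \cite[4.2]{Artin}.

\item[(A2)] The group $H^3(G,A)$ classifies group stacks with invariants $G$ and $A$, naturally in both \cite{BreenSchreier}. The class is zero if and only if $\GG \to G$ has a monoidal section. For a finite constant group over an algebraically closed field, it is the class of the associator in ordinary group cohomology.

\item[(A3)] Descent along $\operatorname{Spec}k \to BG$ gives a spectral sequence, natural in $G$ and $A$ \cite[V]{SGA4}:
\[ E_1^{i,j} = H^j_{\mathrm{fppf}}(G^i,A) \Longrightarrow H^{i+j}(G,A). \]
On the left, $G^i$ is regarded as a scheme. The row $j=0$ is the complex of regular cochains. For smooth $A$, the terms may be computed in the \'etale topology \cite[11.7]{Brauer}. The terms commute with filtered unions of ground fields, and hence so does $H^*(G,A)$.
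\end{enumerate}

\end{document}
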